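\documentclass[prd,aps,reprint,nofootinbib,amsmath,amssymb]{revtex4-2}
\usepackage{hyperref}

\begin{document}
\title{Causal Dissipative Unimodular Gravity: The Attainable Expansion Histories and the Cost of the DESI DR2 Phantom Crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which expansion histories Unimodular Gravity can produce when matter has both energy diffusion and causal bulk viscosity, with no Ansatz for either. Consider matter with conserved rest-mass density $\rho_{*}$, non-negative internal and vacuum energies, and squared signal speed at most $b$. If $\varepsilon$ is the density of this matter plus the vacuum, we prove that $a^{-3}\Psi_{b}^{-1}(\varepsilon/\rho_{*})$ never increases, where $\Psi_{b}(x)=(x^{-b}+bx)/(1+b)$ for $x\geq1$. The condition is optimal: every history with non-positive total pressure that obeys it strictly is an exact solution of a symmetric hyperbolic theory satisfying the second law in every spacetime. We also embed the analytical solution of Cruz, Gonz\'alez, and Palma, found in Eckart's acausal theory, in an explicit causal model with the same $H(z)$. Its density perturbations escape viscous damping above a length that can be made arbitrarily small. For the central DESI DR2+CMB+Pantheon+ history, the phantom crossing requires a signal speed above $0.11c$. It can be reproduced with constant particle mass if $4.7\%$ of the matter is dissipative, and cannot if only $4.6\%$ is. All results are analytical, and no new fit is performed.
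\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\label{sec:Intro}Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
The $\Lambda$CDM model accounts for most cosmological data~\cite{Planck}, but it leaves the size of the cosmological constant unexplained~\cite{Weinberg} and is strained by the local value of $H_{0}$~\cite{Riess}. In addition, the baryon acoustic oscillations (BAO) of DESI DR2, combined with the cosmic microwave background (CMB) and supernovae, favor a dark energy (DE) whose barotropic index was below $-1$ and has recently crossed that value~\cite{DESI}. Unimodular gravity (UG) is an economical setting for these questions, because its cosmological term can exchange energy with matter through a diffusion function $Q$~\cite{Josset,Corral,Perez}. The theory does not fix $Q$. Most studies therefore select an Ansatz, although broad classes have recently been treated as dynamical systems~\cite{Gomez}.

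Cruz, Gonz\'alez, and Palma~\cite{CGP} added bulk viscosity to this framework. They chose $Q=\nu H^{2}$ and a viscosity proportional to $|Q|^{1/2}$, solved the Friedmann equations, and reported a fit to late-time data competitive with $\Lambda$CDM. Their result has three limitations. It concerns a single Ansatz. It relies on Eckart's theory~\cite{Eckart}, which is acausal and unstable~\cite{HL}. It also covers only the background, whereas an Eckart viscosity large enough to alter the expansion is known to suppress the growth of structure~\cite{LiBarrow,Velten,Moreno}.

The closest results that hold for arbitrary $Q$ concern perfect fluids. Cataldo~\cite{Cataldo} showed that the second law for pressureless matter forbids $\dot{Q}>0$. Cruz and Lepe~\cite{CruzLepe} included the entropy of a hidden bath and showed that, for an ideal gas with conserved rest mass, the growth of $Q$ cannot exceed the initial thermal energy density. They treated viscosity separately, in general relativity, and bounded the jerk for the truncated Israel--Stewart equation. Outside UG, Sapone and Arratia~\cite{Sapone} found that dark matter coupled to a canonical scalar must lose about $5$--$7\%$ of its mass to mimic the DESI crossing. These results do not cover matter with diffusion and viscosity together, for which viscous heating permits either sign of $\dot{Q}$.

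Our aim is to settle that case. We obtain a necessary condition on the expansion history for arbitrary causal transport and diffusion laws, and prove that its strict form is sufficient. We also give a causal completion of the model of Ref.~\cite{CGP}. Several tools are borrowed. The description of bulk viscosity by internal variables, and by two components exchanging energy, follows Gavassino and Noronha~\cite{GN}. The hyperbolicity argument is of the type given in Ref.~\cite{BDN}. Comparison with the stiffest allowed equation of state is familiar from neutron stars~\cite{Rhoades,Komoltsev}. The idea that a pressure governed by a comoving clock does not resist clustering comes from Refs.~\cite{Lim,Wands}.

In Section~\ref{sec:UG} we define the class of theories and construct an explicit family with an exact entropy law. Section~\ref{sec:Model} contains the causal completion of Ref.~\cite{CGP} and its perturbations. The general constraint and its converse are proved in Section~\ref{sec:Constraints} and applied to published fits in Section~\ref{sec:Results}. Section~\ref{sec:Source} relates them to the perfect-fluid results above, and Section~\ref{sec:Conclusions} concludes. We set $8\pi G=c=1$.

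%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\label{sec:UG}Causal Dissipative Unimodular Gravity}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
After integration of the Bianchi identity, the field equations of UG read~\cite{Josset,Corral}
\begin{equation}\label{field}
G_{\mu\nu}+Vg_{\mu\nu}=T_{\mu\nu}+T^{(s)}_{\mu\nu},\qquad V\equiv\Lambda+Q,
\end{equation}
where $\Lambda$ is constant and $T^{(s)}_{\mu\nu}$ collects any separately conserved components. The dissipative fluid has a conserved particle density $n$ and
$T_{\mu\nu}=\rho u_{\mu}u_{\nu}+(p+\Pi)\Delta_{\mu\nu}$, where $\Delta_{\mu\nu}=g_{\mu\nu}+u_{\mu}u_{\nu}$ and $\Pi$ is the viscous pressure. We define
\begin{equation}\label{total}
\varepsilon=\rho+V,\qquad P=p+\Pi-V,\qquad h=\varepsilon+P.
\end{equation}
With $\theta=\nabla_{\mu}u^{\mu}$ and a dot for $u^{\mu}\nabla_{\mu}$, the balance laws are
\begin{equation}\label{balance}
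\dot{n}=-n\theta,\quad \dot{\varepsilon}=-h\theta,\quad h\dot{u}_{\mu}=-\Delta_{\mu}^{\ \nu}\nabla_{\nu}P.
\end{equation}

A \emph{closure} of these equations consists of finitely many scalars $y^{A}$, such as $\Pi$ and $Q$, and laws
\begin{equation}\label{closure}
P=P(n,\varepsilon,y),\qquad \dot{y}^{A}=-K^{A}\theta-F^{A},
\end{equation}
where $P$, $K^{A}$, and $F^{A}$ are arbitrary smooth functions of the state $(n,\varepsilon,y)$. This form includes the full and truncated Israel--Stewart theories~\cite{IS,Maartens} and their nonlinear extensions~\cite{GN}, combined with any law giving $Q$ or $\dot{Q}$ in terms of the state. The chain rule gives $\dot{P}=-c_{f}^{2}h\theta-F^{A}\partial_{A}P$, with
\begin{equation}\label{cf}
c_{f}^{2}=\partial_{\varepsilon}P+\frac{n\,\partial_{n}P+K^{A}\partial_{A}P}{h}.
\end{equation}
Together with the last of Eqs.~\eqref{balance}, this identifies $c_{f}$ as the speed of longitudinal wave fronts. A \emph{frozen compression} is the curve in state space with $d\varepsilon/d\ln n=h$ and $dy^{A}/d\ln n=K^{A}$, followed toward increasing $n$. It describes a compression too fast for relaxation to act, and along it $dP/d\varepsilon=c_{f}^{2}$.

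Let $m>0$ be the particle mass and $0<b\leq1$. We call a closure \emph{$b$-admissible} if its set of states has the following properties:
\begin{itemize}
\item[\textbf{i)}] $\varepsilon\geq\rho_{*}\equiv mn$.
\item[\textbf{ii)}] $h>0$ and $0\leq c_{f}^{2}\leq b$.
\item[\textbf{iii)}] The frozen compression of any state remains in the set.
\end{itemize}
Property \textbf{i)} holds when the internal energy $\rho-mn$ and the vacuum energy $V$ are non-negative. The inequality $\rho\geq mn$ follows from the second law for dust that starts with energy $m$ per particle~\cite{Cataldo}, and also holds for the gas coupled to a bath in Ref.~\cite{CruzLepe}. Property \textbf{ii)} with $b=1$ expresses causality. Property \textbf{iii)} says that the theory can describe compressed matter, and we shall use it only up to a finite compression factor.

We now construct a family of admissible closures with $p=0$. The function
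\begin{equation}\label{Psi}
\Psi_{b}(x)=\frac{x^{-b}+bx}{1+b},\qquad x>0,
\end{equation}
has its minimum $\Psi_{b}(1)=1$, increases without bound for $x>1$, and obeys $\Psi_{b}-x\Psi_{b}'=x^{-b}$. We take as state variables $n>0$, $N>0$, $\sigma\geq1$, and $V\geq0$, write $x=N/n$, and set
\begin{equation}\label{state}
\rho=mn\sigma\Psi_{b}(x),\qquad \Pi=-mn\sigma x\Psi_{b}'(x).
\end{equation}
Thus $N$ is the density at which the stress would vanish. It follows that
\begin{equation}\label{identities}
h=mn\sigma x^{-b},\qquad \Pi=b(\rho-m\sigma N).
\end{equation}
These relations are inverted by $x^{1+b}=(\rho-\Pi/b)/h$ and $mn\sigma=hx^{b}$ whenever $h>0$ and $\Pi<b\rho$. Differentiating Eq.~\eqref{state} and using $\dot{n}=-n\theta$, we obtain the identity
\begin{equation}\label{kinematic}
\dot{\rho}+h\theta=\rho\frac{\dot{\sigma}}{\sigma}-\Pi\frac{\dot{N}}{N}.
\end{equation}
Energy balance requires the left side to equal $-\dot{Q}$. Hence any two state functions $\kappa$ and $\Gamma$ define a closure through
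\begin{equation}\label{evolution}
\dot{N}=-\kappa N,\quad \dot{Q}=-\Gamma,\quad \rho\frac{\dot{\sigma}}{\sigma}=\Gamma-\Pi\kappa .
\end{equation}

The entropy per particle $s$ is taken to be an increasing function of $\sigma$. At fixed $n$ and $\rho$, it is largest at $x=1$, where $\Pi=0$, as equilibrium requires. The second law $\nabla_{\mu}(nsu^{\mu})\geq0$ holds for every flow in every spacetime provided that
\begin{equation}\label{second}
\Gamma-\Pi\kappa\geq0
\end{equation}
in all states. This also preserves $\sigma\geq1$, while $V\geq0$ is preserved if $\Gamma$ vanishes at $V=0$. A frozen compression leaves $(\sigma,N,Q)$ fixed, so Eq.~\eqref{identities} gives $c_{f}^{2}=b$. These closures are therefore $b$-admissible.

To verify hyperbolicity, note that $P$ increases strictly with $n$ at fixed $(\sigma,N,Q)$ and can replace it as a variable. The system then consists of the transport equations \eqref{evolution}, the Euler equation in \eqref{balance}, and an equation stating that $\dot{P}/(bh)+\theta$ is a function of the state. Its principal symbol at a covector $\ell$ is symmetric. On variations with $u\cdot\delta u=0$, the associated quadratic form is
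\begin{align}
(u\cdot\ell)&\left[\frac{\delta P^{2}}{bh}+h\,\delta u^{2}+\delta\sigma^{2}+\delta N^{2}+\delta Q^{2}\right]\notag\\
&+2\,\delta P\,\ell\cdot\delta u .
\end{align}
This form is definite when $(u\cdot\ell)^{2}>b\,\Delta^{\mu\nu}\ell_{\mu}\ell_{\nu}$, which holds for every timelike $\ell$ because $b\leq1$. The system is thus symmetric hyperbolic and causal, however far the fluid is from equilibrium. Local existence and uniqueness for its coupling to Eq.~\eqref{field} follow from the standard reduction in harmonic coordinates~\cite{CB,BDN}. The unimodular condition can then be imposed locally by a change of coordinates.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\label{sec:Model}A Causal Late-time Model}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
In this section $T^{(s)}_{\mu\nu}=0$ and the background is a flat Friedmann--Lema\^itre--Robertson--Walker (FLRW) universe, so that $3H^{2}=\varepsilon$ and $2\dot{H}=-h$. The dust model of Ref.~\cite{CGP} has $Q=\nu H^{2}$ and $\Pi=-3\xi_{0}^{\nu}H^{2}$, with $\nu$ and $\xi_{0}^{\nu}$ constant. In terms of $\eta\equiv\nu+3\xi_{0}^{\nu}$, it gives $h=(3-\eta)H^{2}-\Lambda$ and
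\begin{equation}\label{Hsource}
\frac{H^{2}}{H_{0}^{2}}=A(1+z)^{3-\eta}+1-A,
\end{equation}
where $A=3(\Omega_{m,0}-\xi_{0}^{\nu})/(3-\eta)$. We take $\nu>0$, $\xi_{0}^{\nu}>0$, $\eta<3$, and $0<A<1$. This covers every curve \eqref{Hsource} with $0<\eta<3$ and $0<A<1$.

From Eqs.~\eqref{identities} and \eqref{evolution}, the viscous pressure of our family obeys
\begin{equation}
\dot{\Pi}=-bh\theta+\frac{\Pi\Gamma+(b\rho-\Pi)h\kappa}{\rho}.
\end{equation}
For any relaxation time $\tau>0$ and any $\Gamma\geq0$, we choose
\begin{equation}\label{kappa}
\kappa=-\frac{\Pi\,(\Gamma+\rho/\tau)}{h\,(b\rho-\Pi)}.
\end{equation}
Since $b\rho-\Pi=bm\sigma N>0$, the second law \eqref{second} holds identically. The closure takes the Israel--Stewart form
\begin{equation}\label{Maxwell}
\tau\dot{\Pi}+\Pi=-\zeta\theta,\qquad \zeta=bh\tau,\qquad \dot{Q}=-\Gamma .
\end{equation}
We now let the diffusion function set both rates:
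\begin{align}
\Gamma(Q)&=\sqrt{Q/\nu}\,\left[(3-\eta)Q-\nu\Lambda\right],\label{GammaQ}\\
\tau(Q)&=\frac{\xi_{0}^{\nu}}{\xi_{0}^{\nu}+b}\,\frac{Q}{\Gamma(Q)}.\label{tauQ}
\end{align}
These are positive for $Q>\nu\Lambda/(3-\eta)$. The flow preserves this range because $\Gamma$ vanishes linearly at its endpoint, so $V$ stays positive.

For every $b\in(0,1]$, the solution of Ref.~\cite{CGP} solves this causal theory exactly. Indeed, on that solution $\Gamma=\nu Hh=-\dot{Q}$. Moreover, $\tau=\xi_{0}^{\nu}H/[(\xi_{0}^{\nu}+b)h]$ and $\dot{\Pi}=3\xi_{0}^{\nu}Hh$, so
\begin{equation}
\tau\dot{\Pi}+3H\zeta=3(\xi_{0}^{\nu}+b)Hh\tau=-\Pi .
\end{equation}
The functions $H$, $\rho$, $\Pi$, and $Q$ are unchanged, and so are all late-time distances. The viscosity on the background is $\zeta=b\xi_{0}^{\nu}H/(b+\xi_{0}^{\nu})$, still proportional to $Q^{1/2}$. We start the solution at any finite time $t_{i}$, with $mn$ normalized so that $\sigma(t_{i})\geq1$.

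The difference appears in the perturbations. On slices orthogonal to $u^{\mu}$, the Euler equation fixes the lapse perturbation to be $-\delta P/h$. For any scalar $Y$, the perturbation of $\dot{Y}$ is then $\partial_{t}\delta Y+\dot{Y}\delta P/h$. Applying this to the energy and Raychaudhuri equations gives, for a comoving wavenumber $k$,
\begin{align}
\partial_{t}\delta\varepsilon&=-3H\delta\varepsilon-h\,\delta\theta,\label{pert1}\\
\partial_{t}\delta\theta&=-2H\delta\theta-\frac{\delta\varepsilon}{2}+\frac{k^{2}}{a^{2}h}\delta P.\label{pert2}
\end{align}
Similarly, Eqs.~\eqref{Maxwell} give
\begin{align}
\partial_{t}\delta Q&=\frac{\Gamma}{h}\delta P-\Gamma'\delta Q,\label{pert3}\\
\partial_{t}\delta\Pi&=-\frac{\dot{\Pi}}{h}\delta P-\frac{\delta\Pi}{\tau}+\frac{\Pi\tau'}{\tau^{2}}\delta Q\notag\\
&\quad-b\left[h\,\delta\theta+3H(\delta\varepsilon+\delta P)\right],\label{pert4}
\end{align}
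where $\delta P=\delta\Pi-\delta Q$ and primes denote $d/dQ$. With $U=(\delta\varepsilon,\delta\theta)$ and $S=(\delta\Pi,\delta Q)$, the system has the structure
\begin{equation}
\partial_{t}U=M_{0}U+k^{2}M_{1}S,\quad \partial_{t}S=M_{2}S+bM_{3}U.
\end{equation}
On a fixed finite time interval, the matrices $M_{j}$ are independent of $k$ and bounded uniformly in $b$.

Take $S(t_{i})=0$, and let $U_{0}$ solve $\partial_{t}U_{0}=M_{0}U_{0}$ with $U_{0}(t_{i})=U(t_{i})$. Variation of constants gives first $|S|\leq C_{1}b\int_{t_{i}}^{t}|U|dt'$, and then $|U-U_{0}|\leq C_{2}bk^{2}\int_{t_{i}}^{t}|U|dt'$. In units $H_{0}=1$, Gr\"onwall's inequality yields
\begin{equation}\label{estimate}
|U-U_{0}|\leq C\,bk^{2}\,|U(t_{i})|\qquad (bk^{2}\leq1),
\end{equation}
with $C$ independent of $b$ and $k$. The limiting solution is the scale-independent mode of a fluid with zero sound speed~\cite{Lim},
\begin{equation}\label{growth}
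U_{0}\propto\left(\frac{1}{a^{2}}-\frac{HI}{a^{3}},\ -\frac{I}{2a^{3}}\right),\qquad I=\int a\,dt,
\end{equation}
as substitution in Eqs.~\eqref{pert1} and \eqref{pert2} confirms. In the matter era it gives $\delta\varepsilon/h\propto a^{1-\eta}$.

We can now compare three covariant versions of the same background:
\begin{itemize}
\item[\textbf{i)}] Replacing $H$ by $\theta/3$, as in Eckart's theory, gives $\delta P=-2\eta H\delta\theta/3$. The friction in Eq.~\eqref{pert2} is multiplied by $1+\eta k^{2}/(3a^{2}h)$. For the joint values of Ref.~\cite{CGP}, $\eta\simeq0.076$ and $h\simeq0.97H_{0}^{2}$ today, this factor exceeds $2000$ at $k=300H_{0}\simeq0.07\,\mathrm{Mpc}^{-1}$.
\item[\textbf{ii)}] Replacing $H^{2}$ by $\varepsilon/3$ gives $\delta P=-\eta\,\delta\varepsilon/3$. This is a gradient instability of the kind noted in Ref.~\cite{CruzLepe}.
\item[\textbf{iii)}] The closure \eqref{Maxwell}--\eqref{tauQ} is symmetric hyperbolic, so it has no gradient instability. By Eq.~\eqref{estimate}, it follows the undamped mode \eqref{growth} on any prescribed finite range of $k$ once $b$ is small enough.
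\end{itemize}
The damping disappears in the last case because $\zeta\leq bH$ is small. The pressure $\Pi$ is then a slowly relaxing stress, far from its Eckart value $-\zeta\theta$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\label{sec:Constraints}Constraints on the Expansion History}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
We now drop every Ansatz. Consider a smooth expanding flat FLRW history on a compact range of $a>0$. Once the density $\rho^{(s)}$ of the other components is specified, $H(a)$ determines
\begin{equation}
\varepsilon=3H^{2}-\rho^{(s)},\qquad h=-\frac{1}{3}\frac{d\varepsilon}{d\ln a},
\end{equation}
while $\rho_{*}\propto a^{-3}$. Wherever $\varepsilon\geq\rho_{*}$, let $X\geq1$ be the unique solution of
\begin{equation}\label{defX}
\Psi_{b}(X)=\varepsilon/\rho_{*}.
\end{equation}
Our main result consists of two statements:
\begin{itemize}
\item[\textbf{i)}] \emph{Necessity.} Every history produced by a $b$-admissible closure satisfies $\varepsilon\geq\rho_{*}$ and
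\begin{equation}\label{main}
h\geq\rho_{*}X^{-b}.
\end{equation}
In integrated form, $X/a^{3}$ never increases.
\item[\textbf{ii)}] \emph{Sufficiency.} Every history with $\varepsilon\geq\rho_{*}$ and $\rho_{*}X^{-b}<h\leq\varepsilon$ is an exact solution of a $b$-admissible, symmetric hyperbolic closure that obeys the second law in every spacetime. Along this solution, $V$ and the entropy production are strictly positive.
\end{itemize}
The restriction $h\leq\varepsilon$ means $P\leq0$, which is automatic for dust with $\Pi\leq0$ and $V\geq0$.

\subsection{\label{sub:compression}The compression inequality}
Start from a state $(n_{1},\varepsilon_{1},P_{1})$ and increase $n$ along any path on which $d\varepsilon/d\ln n=h$, $\varepsilon\geq mn$, and
\begin{equation}\label{secant}
P-P_{1}\leq b\,(\varepsilon-\varepsilon_{1}).
\end{equation}
For a $b$-admissible closure, the frozen compression is such a path, since $\varepsilon$ increases along it and $dP/d\varepsilon\leq b$. Writing $D=\varepsilon-\varepsilon_{1}$ and $\lambda=n/n_{1}$, we have
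\begin{equation}
\frac{dD}{d\ln\lambda}=h_{1}+D+(P-P_{1})\leq h_{1}+(1+b)D.
\end{equation}
Multiplying by $\lambda^{-(1+b)}$ and integrating gives $D\leq h_{1}(\lambda^{1+b}-1)/(1+b)$. On the other hand, $\varepsilon\geq mn_{1}\lambda$ and $\varepsilon_{1}=mn_{1}\Psi_{b}(X_{1})$. Therefore
\begin{equation}\label{chain}
mn_{1}\left[\lambda-\Psi_{b}(X_{1})\right]\leq h_{1}\frac{\lambda^{1+b}-1}{1+b}.
\end{equation}
If $X_{1}>1$, we take $\lambda=X_{1}$ and use the identity
\begin{equation}
X-\Psi_{b}(X)=X^{-b}\,\frac{X^{1+b}-1}{1+b}
\end{equation}
to obtain $h_{1}\geq mn_{1}X_{1}^{-b}$. If $X_{1}=1$, we divide Eq.~\eqref{chain} by $\lambda-1$ and let $\lambda\to1$, with the same result. This proves Eq.~\eqref{main} for every admissible state.

The rate of the compression played no role. Suppose that a state with $X_{1}>1$ violates Eq.~\eqref{main}, in any theory obeying Eqs.~\eqref{balance} and $\varepsilon\geq mn$. Then Eq.~\eqref{secant} must fail somewhere along \emph{every} monotonic compression of that state by the factor $X_{1}$. Fast relaxation cannot remove this stiffness.

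\subsection{\label{sub:integrated}Integrated form}
Where $X>1$, differentiating $\varepsilon=\rho_{*}\Psi_{b}(X)$ gives
\begin{equation}
h-\rho_{*}X^{-b}=-\frac{\rho_{*}X\Psi_{b}'(X)}{3}\,\frac{d\ln(X/a^{3})}{d\ln a}.
\end{equation}
Thus Eq.~\eqref{main} is equivalent there to $X/a^{3}$ being non-increasing. To include points with $X=1$, take $a_{1}<a_{2}$. If $X_{2}=1$, then $X_{2}/a_{2}^{3}\leq X_{1}/a_{1}^{3}$ trivially. Otherwise, integrate from the last point of $[a_{1},a_{2}]$ at which $X=1$, or from $a_{1}$ if there is none. The same inequality follows. Hence
\begin{equation}\label{envelope}
\varepsilon(a)\leq\rho_{*}(a)\,\Psi_{b}\!\left(X_{1}a^{3}/a_{1}^{3}\right),\qquad a\geq a_{1}.
\end{equation}
One value of $H$ therefore bounds all later values. Equality is attained by the closure \eqref{evolution} with $\kappa=\Gamma=0$, $\sigma=1$, and $V=0$, for which $x=X\propto a^{3}$.

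\subsection{\label{sub:converse}Attainability}
Take a history with $\varepsilon\geq\rho_{*}$ and $\rho_{*}X^{-b}<h\leq\varepsilon$. For a constant $\beta\geq0$, define along it
\begin{equation}\label{bars}
\bar{\sigma}=1+\beta a,\qquad \bar{x}=\left(\rho_{*}\bar{\sigma}/h\right)^{1/b},
\end{equation}
together with $\bar{\rho}=\rho_{*}\bar{\sigma}\Psi_{b}(\bar{x})$ and $\bar{V}=\varepsilon-\bar{\rho}$. By Eqs.~\eqref{state} and \eqref{identities}, these states have the prescribed $\varepsilon$ and $h$.

First set $\beta=0$. If $\bar{x}\geq1$, the hypothesis gives $\bar{x}<X$, so $\bar{\rho}<\rho_{*}\Psi_{b}(X)=\varepsilon$. If $\bar{x}<1$, then $\Psi_{b}(\bar{x})<\bar{x}^{-b}$, so $\bar{\rho}<h\leq\varepsilon$. In both cases $\bar{V}>0$. By compactness this remains true for a small $\beta>0$, which we now fix.

Since $n$ decreases strictly along the history, the quantities
\begin{equation}
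\bar{\kappa}=-\frac{d\ln(n\bar{x})}{dt},\qquad \bar{\Sigma}=\bar{\rho}\,\frac{d\ln\bar{\sigma}}{dt}>0
\end{equation}
are smooth functions of $n$. We extend them smoothly to all $n>0$, keeping $\bar{\Sigma}\geq0$. Let $\chi(V)\in[0,1]$ be smooth, vanish near $V=0$, and equal one for $V\geq\min\bar{V}$. On the whole state space we define
\begin{equation}\label{reconstruction}
\kappa=\chi(V)\bar{\kappa}(n),\qquad \Gamma=\Pi\kappa+\chi(V)\bar{\Sigma}(n).
\end{equation}
Then Eq.~\eqref{second} holds everywhere and $\Gamma$ vanishes at $V=0$. By Section~\ref{sec:UG}, the closure is $b$-admissible, symmetric hyperbolic, and consistent with the second law.

The barred functions solve the equations for $N$ and $\sigma$ in \eqref{evolution} by construction. Equation~\eqref{kinematic} and $\dot{\varepsilon}=-3Hh$ give $d\bar{V}/dt=-\bar{\Sigma}-\Pi\bar{\kappa}=-\Gamma$, which is the remaining equation. This proves sufficiency.

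\subsection{\label{sub:cases}Particular cases}
Three consequences of Eq.~\eqref{main} will be useful:
\begin{itemize}
\item[\textbf{i)}] For $b=1$, we have $\rho_{*}/X=\varepsilon-(\varepsilon^{2}-\rho_{*}^{2})^{1/2}$. When $P\leq0$, causality therefore requires
\begin{equation}\label{luminal}
P^{2}+\rho_{*}^{2}\leq\varepsilon^{2},
\end{equation}
which strengthens the dominant energy condition.
\item[\textbf{ii)}] Since $bX\leq(1+b)\varepsilon/\rho_{*}$,
\begin{equation}\label{cold}
\ln\frac{\rho_{*}}{h}\leq b\ln\frac{(1+b)\varepsilon}{b\rho_{*}}.
\end{equation}
An observer who assumes conserved dust infers $\rho_{\rm DE}=\varepsilon-\rho_{*}$ and $(1+w)\rho_{\rm DE}=h-\rho_{*}$. As $b\to0$, Eq.~\eqref{cold} becomes the null energy condition for this apparent DE, whose consequences for BAO were derived in Ref.~\cite{Lewis}. For $b=10^{-6}$ and $\varepsilon\leq4\rho_{*}$, it gives $(1+w)\rho_{\rm DE}\geq-1.6\times10^{-5}\rho_{*}$.
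\item[\textbf{iii)}] If the vacuum energy may be negative, with a constant floor $V\geq-V_{-}$, all statements apply after $\varepsilon\to\varepsilon+V_{-}$ and $P\to P-V_{-}$. The bound \eqref{cold} weakens only logarithmically with $V_{-}$.
\end{itemize}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\label{sec:Results}Results and Discussion}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
We first consider the histories $w=w_{0}+w_{a}(1-a)$ reported by DESI~\cite{DESI}. The numbers below are evaluations of our formulas at published central values, and are not confidence limits. Neglecting the present radiation density, the ratio of DE to matter is
\begin{equation}
r(a)=\frac{1-\Omega_{m}}{\Omega_{m}}\,a^{-3(w_{0}+w_{a})}e^{-3w_{a}(1-a)}.
\end{equation}
Let a fraction $f$ of the matter be dissipative, and the remainder ordinary dust. Then $\varepsilon/\rho_{*}=1+r/f$ and $g\equiv h/\rho_{*}=1+(1+w)r/f$. In the phantom phase, Eq.~\eqref{main} requires $0<g<1$ and $\Psi_{b}(g^{-1/b})\leq\varepsilon/\rho_{*}$, that is,
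\begin{equation}\label{test}
-\frac{wr}{f}\geq\frac{b}{1+b}\left(g^{-1/b}-g\right).
\end{equation}
Both sides vanish at $r/f=0$. The left side is linear in $r/f$ and the right side is convex, so a violation at $f=1$ implies a violation for every smaller $f$. A violation at one value of $b$ also excludes all smaller values, because the admissible classes are nested. For $b=1$, Eq.~\eqref{luminal} reduces to
\begin{equation}\label{fraction}
f\geq\phi(a)\equiv\tfrac{1}{2}(w^{2}-1)\,r .
\end{equation}

\begin{table}[t]
\centering
\begin{tabular}{lccc}
\hline\hline
DESI+CMB+ & Pantheon+ & DESY5 & Union3\\
\hline
$\Omega_{m}$ & $0.3114$ & $0.3191$ & $0.3275$\\
$w_{0}$ & $-0.838$ & $-0.752$ & $-0.667$\\
$w_{a}$ & $-0.62$ & $-0.86$ & $-1.09$\\
\hline
$w(z=1)$ & $-1.148$ & $-1.182$ & $-1.212$\\
$r(z=1)$ & $0.2703$ & $0.2714$ & $0.2728$\\
\hline
Lower bound on $b$ & $0.0125$ & $0.0168$ & $0.0210$\\
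Lower bound on $\sqrt{b}$ & $0.112$ & $0.130$ & $0.145$\\
Lower bound on $f$ & $0.043$ & $0.054$ & $0.064$\\
\hline\hline
\end{tabular}
\caption{Central values from Ref.~\cite{DESI} and the rounded bounds that follow from the single redshift $z=1$. The bound on $b$ solves Eq.~\eqref{test} as an equality with $f=1$. The bound on $f$ is Eq.~\eqref{fraction}.}
\label{tab:DESI}
\end{table}

Table~\ref{tab:DESI} shows that each of these histories needs a signal speed above $0.11c$, whatever the diffusion law. If all matter is dissipative, Section~\ref{sub:compression} says more. For Pantheon+ and $b=0.012$, we have $X\simeq27$ at $z=1$. Any compression by that factor, however slow, must reach $\Delta P/\Delta\varepsilon>0.012$. This is about a thousand times the squared velocity dispersion of a galaxy cluster. It suggests that only a subcomponent can be dissipative, although it is not a calculation of halo formation.

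The sufficiency statement determines how small that subcomponent can be. For Pantheon+, the phantom phase is $a<0.7387$, and there
\begin{align}
\phi(a)=1.1057\,&(0.458-0.62a)(2.458-0.62a)\notag\\
&\times a^{4.374}e^{1.86(1-a)}.
\end{align}
Each factor has a concave logarithm, so $\ln\phi$ lies below its tangent at any point. At $a=0.56$ we find $\phi=0.04641$ and $d\ln\phi/da=0.0613$. Consequently,
\begin{equation}
0.046<\max\phi<0.04642\,e^{0.062\times0.18}<0.047 .
\end{equation}
Outside the phantom phase, $-1\leq w<0$ and $\phi\leq0$ up to the present. Thus $f=0.046$ is impossible for every admissible closure. With $f=0.047$ and $b=1$, the history is reproduced exactly on any finite range of redshift. Unlike the coupled-scalar mechanism bounded in Ref.~\cite{Sapone}, this one involves no loss of particle mass.

Finally, our constraint bears on the value $H_{0}=72.3\,\mathrm{km\,s^{-1}Mpc^{-1}}$ reported in Ref.~\cite{CGP}. There the sound horizon $r_{d}$ is computed as if the early matter density were $3H_{0}^{2}\Omega_{m,0}(1+z)^{3}$. The joint central values are $\Omega_{m,0}=0.351$, $\nu=-0.0108$, and $\xi_{0}^{\nu}=0.029$. At the largest BAO redshift, $z=2.33$, Eq.~\eqref{Hsource} gives
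\begin{equation}
H^{2}/H_{0}^{2}=11.80<12.96=\Omega_{m,0}(1+z)^{3}.
\end{equation}
The rest mass assumed in the calibration exceeds the total energy density. No admissible closure can join that early universe to this late one.

Write instead $\rho_{*}=3H_{0}^{2}\Omega_{*}(1+z)^{3}$. At the same redshift, $\varepsilon\geq\rho_{*}$ requires $\Omega_{*}\leq0.320$, and the limit $b\to0$ requires $\Omega_{*}\leq0.294$. The fitting formula used in Ref.~\cite{CGP} has $r_{d}\propto(\Omega_{*}H_{0}^{2})^{-0.23}$ at fixed physical baryon density. Keeping $H(z)/H_{0}$ and $H_{0}r_{d}$ fixed then gives $H_{0}\propto\Omega_{*}^{0.426}$. The two bounds become $H_{0}\lesssim69.5$ and $67.0\,\mathrm{km\,s^{-1}Mpc^{-1}}$, respectively. This rescaling is not a new fit, but it shows that the comparison with $\Lambda$CDM should be repeated with a consistent $r_{d}$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
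\section{\label{sec:Source}Viscous Stress as a Source of Vacuum Energy}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
The entropy law \eqref{second} can be written as $\dot{Q}\leq-\Pi\kappa$. For $\Pi=0$ it is Cataldo's condition~\cite{Cataldo}. When $N$ tracks $n$, so that $\kappa\simeq\theta$, it is the Eckart condition of Ref.~\cite{CGP}. In general, the expansion does work on a fluid under tension, and relaxation can pass part of that work to the vacuum while entropy grows.

This happens in the DESI solution above. As $\beta\to0$ in Eq.~\eqref{bars}, we have $\bar{V}\leq\rho_{\rm DE}$, with equality at the crossing, where $\bar{x}=1$. Since $\rho_{\rm DE}$ grows throughout the phantom phase, $Q$ has a net increase for small $\beta$. The obstruction found for perfect dust therefore does not extend to causal viscous matter.

The transfer is nevertheless limited. Since $\Psi_{b}(X)-1\leq bX/(1+b)$ for $X\geq1$, Eq.~\eqref{envelope} gives $\rho_{\rm DE}(a)\leq b\rho_{*}(a_{1})X_{1}/(1+b)$. Subtracting the initial value, we obtain
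\begin{equation}\label{reservoir}
\rho_{\rm DE}(a)-\rho_{\rm DE}(a_{1})\leq\rho_{*}(a_{1})\left[1-\frac{X_{1}^{-b}}{1+b}\right]
\end{equation}
for all $a\geq a_{1}$. The extremal history of Section~\ref{sub:integrated} approaches equality as $a\to\infty$. Equation~\eqref{reservoir} is the counterpart, for viscous matter, of the thermal reservoir bound of Cruz and Lepe~\cite{CruzLepe}. Here the available energy density is set by the signal speed, and is at most $b(1+\ln X_{1})\rho_{*}(a_{1})$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\label{sec:Conclusions}Conclusions}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
We have extended dissipative UG from one acausal Ansatz to arbitrary admissible transport and diffusion laws. Among histories with non-positive total pressure, the inequality \eqref{main} separates the attainable from the unattainable, up to cases of equality. The analytical solution of Ref.~\cite{CGP} survives exactly in the causal model \eqref{Maxwell}--\eqref{tauQ}, which obeys the second law for all flows and, for small $b$, lets linear structure grow. The high $H_{0}$ reported for that solution, however, relies on a calibration that no admissible closure can supply.

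For the central DESI DR2 histories, the phantom crossing needs a signal speed above a tenth of that of light. For the Pantheon+ combination, the smallest dissipative fraction lies between $4.6\%$ and $4.7\%$ of the matter.

These conclusions assume conserved particle number, a fixed rest mass, and non-negative vacuum energy. The closures \eqref{reconstruction} are tailored to a given history, and we have not shown that their perturbations fit the CMB or galaxy clustering. Nor have we given a microscopic model. Such a model must be a medium able to sustain tension, which a gas of point particles of fixed mass with instantaneous interactions cannot do~\cite{Note}.

\end{document}
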